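\documentclass[11pt,a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}

\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\mn}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Let $\Delta(\la)$ be the Weyl module of $G=GL_n(K)$ of highest weight $\la$, where $K$ is an infinite field of characteristic $p>0$. Evangelou, Maliakas and Stergiopoulou gave a stability theorem, comparing $\Hom_G(\Delta(\la),\Delta(\mu))$ with $\Hom_G(\Delta(\la+\gamma),\Delta(\mu+\gamma))$, and a nonvanishing theorem for these spaces. We give short proofs using products of minors. The stability theorem needs a correction: one divisibility hypothesis is missing from its statement, and we give counterexamples for every $p$. We prove the corrected statement, with its other hypotheses weakened or removed, by multiplying by a single polynomial. We prove the nonvanishing theorem in full, together with a converse, by evaluating at a single matrix.
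\end{abstract}

\title[Stability and nonvanishing via minors]{Stability and nonvanishing of homomorphisms between Weyl modules via products of minors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Fix an infinite field $K$ of characteristic $p>0$, put $G=GL_n(K)$, and write $\Delta(\la)$ for the Weyl module attached to a partition $\la$. The study of the spaces $\Hom_G(\Delta(\la),\Delta(\mu))$ goes back to Carter and Lusztig \cite{CL} and Carter and Payne \cite{CP}. Hemmer \cite[Problem 5.4]{Hem} asked, in the language of Specht modules, how they change when a partition $\gamma$ with parts divisible by a power of $p$ is added to both $\la$ and $\mu$. Maliakas and Stergiopoulou treated the case where $\gamma$ has one part \cite{MS1}, \cite{MS3}. General $\gamma$ is the subject of the first main theorem of Evangelou, Maliakas and Stergiopoulou \cite[Theorem 4.4]{EMS}. Their second main theorem \cite[Theorem 5.2]{EMS}, extending \cite[Theorem 3.1]{MS2}, gives conditions under which the sum of all semistandard tableaux of shape $\mu$ and weight $\la$ defines a nonzero homomorphism. Both arguments straighten tableaux and compare the resulting sums of binomial coefficients. The purpose of this paper is to give proofs that need neither step.

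The first theorem cannot be proved exactly as printed, because it is false. For example,
\[p=2,\qquad \la=(10,8,6),\qquad \mu=(12,7,5),\qquad \gamma=(4,2)\]
satisfy all its hypotheses, but $\Hom_G(\Delta(\la),\Delta(\mu))\ne0$ and $\Hom_G(\Delta(\la+\gamma),\Delta(\mu+\gamma))=0$ (Example \ref{counter}). The proof in \cite{EMS} uses a divisibility condition on the last nonzero part of $\gamma$ that is not in the statement. Our first main result (Theorem \ref{main1}) contains the statement with this condition restored (Corollary \ref{corrected}). It also dispenses with the hypothesis $\mu\in\La^+(n)_g$ of \cite{EMS} and constrains only the differences $\gamma_s-\gamma_{s+1}$. The stability and periodicity corollaries of \cite{EMS} follow with no correction. In fact, for arbitrary $\la,\mu,\nu$ the dimension of $\Hom_G(\Delta(\la+k\nu),\Delta(\mu+k\nu))$ is an eventually periodic function of $k$ (Corollary \ref{per}).

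Our second main result (Theorem \ref{main2}) contains the nonvanishing theorem of \cite{EMS} as stated there. It applies to more pairs $\la,\mu$, and it shows that the divisibility conditions are necessary as well as sufficient for the map in question to exist.

We work in the dual of $\Delta(\mu)$, which is spanned by products of minors of a generic matrix. For stability we multiply by a product $\delta$ of leading minors. Counting factors shows that this is bijective on the relevant weight spaces, and the Frobenius identity shows that it respects the relevant operators. For nonvanishing we observe that the sum of the tableaux is evaluation at the upper triangular matrix of ones. No result of \cite{EMS} is used, and neither is the standard basis theorem.

The realization by minors is classical \cite{ABW}, \cite{Gr}. Multiplication by $\delta$ is the dual form of the insertion of entries into tableaux used in \cite{MS1} and \cite[Lemma 3.3]{EMS} (see Remark \ref{same}). The principle that a shift by a highly $p$-divisible weight is invisible in a bounded range of weights is also known: Fiebig \cite{Fi} implements it for the modular category $\mathcal O$ by tensoring with Frobenius twists. The choice of the sum of all semistandard tableaux comes from \cite{MS2} and \cite{EMS}, and for $\mu$ with one part the divisibility conditions are those of James \cite[Theorem 24.4]{Jam}. For $n=3$, $p=2$ and $\mu$ with at most two parts, the necessity of the conditions appears in the proof of \cite[Theorem 4.1(1)]{MS4}.

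Section 2 recalls the standard facts that we need, and Section 3 contains the counting lemma. Stability and the counterexample are treated in Section 4, and nonvanishing in Section 5.

\section{Recollections}

\subsection{Notation}
Let $\La^+(n)$ be the set of partitions with at most $n$ parts and $\La^+(n,r)$ the subset of partitions of $r$. For $\mu\in\La^+(n)$ we write $\ell(\mu)$ for the number of nonzero parts, and we put $\mu_{n+1}=0$. For $\al,\mu\in\mathbb Z^n$ with the same sum, let
\[c_s(\al,\mu)=\sum_{i=1}^s(\mu_i-\al_i)\qquad(0\le s\le n).\]
Thus $\al\unlhd\mu$ in the dominance order if and only if all $c_s(\al,\mu)\ge0$. We abbreviate $c_s(\la,\mu)$ to $c_s$. For $1\le s<n$ and $t\ge1$ let
\[\la(s,t)=(\la_1,\dots,\la_s+t,\la_{s+1}-t,\dots,\la_n)\in\mathbb Z^n.\]
For an integer $a\geq 0$, let $l_p(a)$ be the least $i\ge0$ with $p^i>a$.

\subsection{Weyl modules and minors}
Let $x=(x_{ij})$ be an $n\times n$ matrix of indeterminates. The group $G$ acts on $K[x_{ij}]$ by $(gf)(x)=f(xg)$. The weight of a monomial is the sequence of its degrees in the columns of $x$. For a nonempty set $I\subseteq\{1,\dots,n\}$, let $\mn I$ be the minor of $x$ on the rows $1,\dots,|I|$ and the columns $I$. We call $|I|$ its \emph{size}, and we put $\delta_s=\mn{1,\dots,s}$.

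For $\mu\in\La^+(n)$, a \emph{$\mu$-product} is a product of such minors with exactly $\mu_k-\mu_{k+1}$ factors of size $k$, for $k=1,\dots,n$. Its weight is $\al$, where $\al_s$ is the number of factors $\mn I$ with $s\in I$. The $\mu$-products span a $G$-module $\nabla(\mu)$, and those of weight $\al$ span its weight space $\nabla(\mu)_\al$.

Let $V=K^n$ have basis $\epsilon_1,\dots,\epsilon_n$, and let $D(\mu)=D_{\mu_1}V\otimes\dots\otimes D_{\mu_n}V$ be the tensor product of divided powers. Let $\pi:D(\mu)\to\Delta(\mu)$ be the natural projection and $e^\mu=\epsilon_1^{(\mu_1)}\otimes\dots\otimes\epsilon_n^{(\mu_n)}$. If $T$ is a tableau of shape $\mu$ with weakly increasing rows and with $a_{ij}$ entries $j$ in row $i$, put $A_T=(a_{ij})$ and
\[[T]=\pi\bigl(\epsilon_1^{(a_{11})}\cdots\epsilon_n^{(a_{1n})}\otimes\dots\otimes\epsilon_1^{(a_{n1})}\cdots\epsilon_n^{(a_{nn})}\bigr).\]
The following standard facts are the only results that our proofs quote.

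\begin{proposition}\label{standard}
Let $\la,\mu\in\La^+(n,r)$.
\begin{enumerate}
\item $\Delta(\mu)$ is the dual space of $\nabla(\mu)$, with the action $(g\phi)(f)=\phi(g^{\mathsf T}f)$. The element $[T]$ is the functional that takes the coefficient of $\prod x_{ij}^{a_{ij}}$, where $(a_{ij})=A_T$.
\item Evaluation at $\pi(e^\la)$ identifies $\Hom_G(\Delta(\la),\Delta(\mu))$ with the space of vectors in $\Delta(\mu)_\la$ fixed by all upper unitriangular matrices.
\item Evaluation at $e^\la$ identifies $\Hom_G(D(\la),\Delta(\mu))$ with $\Delta(\mu)_\la$.
\end{enumerate}
\end{proposition}

Part (1) is the duality between Schur and Weyl modules \cite[Sections II.1, II.4]{ABW}, \cite[Chapters 4, 5]{Gr}. Indeed, $\Delta(\mu)$ is defined as the image of a map from $D(\mu)$ to a tensor product of exterior powers, and the transpose of that map sends the basis vectors to the $\mu$-products. Part (2) is the universal property of Weyl modules \cite[II.2.13]{Jan}. Part (3) is in \cite[Section 2]{AB}, and serves only to express our second result in the terms of \cite{EMS}.

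\subsection{Homomorphisms as functionals}
For $1\le s<n$, let $y_s(z)$ be the identity matrix with an additional entry $z$ in position $(s+1,s)$. Right multiplication by $y_s(z)$ adds $z$ times column $s+1$ to column $s$. Hence
\begin{equation}\label{action}
y_s(z)\mn I=\begin{cases}\mn I+z\mn{(I\setminus\{s\})\cup\{s+1\}}&\text{if }s\in I,\ s+1\notin I,\\ \mn I&\text{otherwise.}\end{cases}
\end{equation}
Define operators $F_s^{(t)}$ on $K[x_{ij}]$ by $y_s(z)f=\sum_{t\ge0}z^tF_s^{(t)}f$. Then $F_s^{(t)}$ maps $\nabla(\mu)_{\la(s,t)}$ to $\nabla(\mu)_\la$. Put
\[N(\la,\mu)=\sum_{s=1}^{n-1}\sum_{t\ge1}F_s^{(t)}\nabla(\mu)_{\la(s,t)}\subseteq\nabla(\mu)_\la.\]

\begin{lemma}\label{hom}
$\Hom_G(\Delta(\la),\Delta(\mu))$ is the space of linear functionals on $\nabla(\mu)_\la$ that vanish on $N(\la,\mu)$.
\end{lemma}
\begin{proof}
An element $\phi\in\Delta(\mu)_\la$ is a functional on $\nabla(\mu)_\la$, extended by zero on the other weight spaces. The matrices $y_s(z)^{\mathsf T}$ generate the upper unitriangular group. As $K$ is infinite, they all fix $\phi$ if and only if $\phi\circ F_s^{(t)}=0$ for all $s$ and all $t\ge1$. Now apply Proposition \ref{standard}(2).
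\end{proof}

\subsection{Binomial coefficients}
The next lemma is well known; compare \cite[Corollary 22.5]{Jam}.

\begin{lemma}\label{bin}
Let $a,h\ge0$. Then $\binom{a+t}{t}=0$ in $K$ for all $1\le t\le h$ if and only if $p^{l_p(h)}$ divides $a+1$.
\end{lemma}
\begin{proof}
Write $a+1=p^ie$ with $p\nmid e$. In $K[[z]]$ we have
\[\sum_{t\geq 0}\tbinom{a+t}{t}z^t=(1-z)^{-(a+1)}=(1-z^{p^i})^{-e}=1+ez^{p^i}+\cdots,\]
so both conditions say that $p^i>h$.
\end{proof}

\section{The set $P(\mu)$ and a counting lemma}
Let $\la,\mu\in\La^+(n,r)$. In our notation, the condition $\la\in P(\mu)$ of \cite[Definition 3.1]{EMS} reads
\begin{equation}\label{P}
c_s\le\mu_s-\mu_{s+1}\qquad\text{for }1\le s<\ell(\mu).
\end{equation}
The right side is the number of factors of size $s$ in a $\mu$-product. The left side has the following meaning.

\begin{lemma}\label{count}
Let $f$ be a $\mu$-product of weight $\al$. Then $\al\unlhd\mu$, and for each $s$ at most $c_s(\al,\mu)$ of the factors of size $s$ in $f$ differ from $\delta_s$.
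\end{lemma}
\begin{proof}
Exactly $\mu_i$ factors of $f$ have size at least $i$. Summing over the factors $\mn I$ of $f$, we therefore have
\begin{equation}\label{defect}
c_s(\al,\mu)=\sum_I\Bigl(\min\{s,|I|\}-|I\cap\{1,\dots,s\}|\Bigr).
\end{equation}
Every term is nonnegative, and a factor of size $s$ other than $\delta_s$ contributes at least $1$.
\end{proof}

\section{Stability under adding a partition}

\subsection{First main result and corollaries}
If $\la\ntrianglelefteq\mu$, then $\Hom_G(\Delta(\la+\gamma),\Delta(\mu+\gamma))=0$ for every $\gamma\in\La^+(n)$, including $\gamma=0$, by Lemmas \ref{hom} and \ref{count}. So throughout this section we assume that $\la,\mu\in\La^+(n,r)$ and $\la\unlhd\mu$.

\begin{theorem}\label{main1}
Let $\gamma\in\La^+(n)$. Suppose that for every $1\le s<n$ with $\gamma_s>\gamma_{s+1}$,
\begin{enumerate}
\item[(a)] $c_s\le\mu_s-\mu_{s+1}$, and
\item[(b)] $p^{l_p(\min\{c_s,\la_{s+1}\})}$ divides $\gamma_s-\gamma_{s+1}$.
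\end{enumerate}
Then $\Hom_G(\Delta(\la),\Delta(\mu))\simeq\Hom_G(\Delta(\la+\gamma),\Delta(\mu+\gamma))$.
\end{theorem}

To compare this with \cite{EMS}, let $1\le g=\ell(\gamma)<\ell(\mu)$ and put
\[e_s=\max\{c_{s-1},c_s\}\quad(1\le s<g),\qquad e_g=\min\{c_g,\la_{g+1}\}.\]
In \cite[Theorem 4.4]{EMS} the above isomorphism is asserted under the following hypotheses.
\begin{enumerate}
\item[(H1)] $\la\in P(\mu)$.
\item[(H2)] $\mu\in\La^+(n)_g$, that is, $\mu_{j-1}\le\mu_j+\mu_{j+1}$ for $2\le j\le g$.
\item[(H3)] $p^{l_p(e_s)}$ divides $\gamma_s$ for $1\le s\le g$.
\end{enumerate}
The missing hypothesis is
\begin{enumerate}
\item[(H4)] $p^{l_p(c_{g-1})}$ divides $\gamma_g$.
\end{enumerate}
It is vacuous for $g=1$, and it follows from (H3) when $l_p(c_{g-1})\le l_p(e_g)$. It is used without being assumed in \cite[Section 4.2, Case 3, Claim 4]{EMS}, when $s=g-1$.

\begin{corollary}\label{corrected}
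Let $1\le g=\ell(\gamma)<\ell(\mu)$. If \textup{(H1)}, \textup{(H3)} and \textup{(H4)} hold, then
\[\Hom_G(\Delta(\la),\Delta(\mu))\simeq\Hom_G(\Delta(\la+\gamma),\Delta(\mu+\gamma)).\]
\end{corollary}
\begin{proof}
If $\gamma_s>\gamma_{s+1}$, then $s\le g<\ell(\mu)$, so (a) follows from \eqref{P}. For $s<g$, both $\gamma_s$ and $\gamma_{s+1}$ are divisible by $p^{l_p(c_s)}$, by (H3) and (H4). This gives (b). For $s=g$, condition (b) is part of (H3).
\end{proof}

The next corollary contains \cite[Corollaries 4.5 and 4.6]{EMS}.

\begin{corollary}\label{per}
Let $\nu\in\La^+(n)$ and $d_k=\dim\Hom_G(\Delta(\la+k\nu),\Delta(\mu+k\nu))$. Put $c=\max_sc_s$ and $q=p^{l_p(c)}$.
\begin{enumerate}
\item We have $d_{k+q}=d_k$ for all $k\ge c$. In particular, $d_{p^i}=d_q$ whenever $p^i\ge q$.
\item If $\la\in P(\mu)$ and $\ell(\nu)<\ell(\mu)$, then $d_{k+q}=d_k$ for all $k\ge0$.
\end{enumerate}
\end{corollary}
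\begin{proof}
Apply Theorem \ref{main1} to $\la+k\nu$, $\mu+k\nu$ and $\gamma=q\nu$. The numbers $c_s$ do not depend on $k$, so (b) holds. Condition (a) asks that $c_s\le\mu_s-\mu_{s+1}+k(\nu_s-\nu_{s+1})$ whenever $\nu_s>\nu_{s+1}$, and this is true in both cases.
\end{proof}

\subsection{Proof of Theorem \ref{main1}}
Consider the $\gamma$-product
\[\delta=\prod_{s=1}^n\delta_s^{\gamma_s-\gamma_{s+1}},\]
which has weight $\gamma$.

\textit{Step 1. If $\la\unlhd\al$, then multiplication by $\delta$ is a bijection $\nabla(\mu)_\al\to\nabla(\mu+\gamma)_{\al+\gamma}$.}

It is injective because $K[x_{ij}]$ is a domain. Let $f$ be a $(\mu+\gamma)$-product of weight $\al+\gamma$, and suppose $\gamma_s>\gamma_{s+1}$. There are $(\mu_s-\mu_{s+1})+(\gamma_s-\gamma_{s+1})$ factors of size $s$ in $f$. By Lemma \ref{count}, the number of them different from $\delta_s$ is at most
\[c_s(\al+\gamma,\mu+\gamma)=c_s(\al,\mu)\le c_s\le\mu_s-\mu_{s+1}.\]
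The last inequality is (a) if $s<n$, and is trivial if $s=n$, since $c_n=0$. Thus at least $\gamma_s-\gamma_{s+1}$ factors equal $\delta_s$. Hence $f$ is $\delta$ times a $\mu$-product of weight $\al$, which proves surjectivity.

\textit{Step 2. If $f\in\nabla(\mu)_{\la(s,t)}$, then $F_s^{(t)}(\delta f)=\delta F_s^{(t)}f$.}

We may assume $f\neq0$. Then $t\le c_s$ by Lemma \ref{count}, and $t\le\la_{s+1}$ because weights of polynomials have nonnegative entries. By (b), the difference $\gamma_s-\gamma_{s+1}$, which may be zero, is divisible by a power $q$ of $p$ with $q>t$. By \eqref{action}, $y_s(z)$ fixes $\delta_j$ for $j\ne s$, and
\[y_s(z)\delta_s^q=\delta_s^q+z^q\mn{1,\dots,s-1,s+1}^q.\]
Therefore $y_s(z)\delta\equiv\delta$ modulo $z^q$. Now compare the coefficients of $z^t$ on the two sides of $y_s(z)(\delta f)=(y_s(z)\delta)(y_s(z)f)$.

Step 1 applies to $\al=\la$ and to every $\al=\la(s,t)$. Together with Step 2, it shows that multiplication by $\delta$ is an isomorphism $\nabla(\mu)_\la\to\nabla(\mu+\gamma)_{\la+\gamma}$ carrying $N(\la,\mu)$ onto $N(\la+\gamma,\mu+\gamma)$. The theorem follows from Lemma \ref{hom}.\qed

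\begin{remark}\label{same}
On upper triangular matrices, $\delta$ restricts to $\prod_i x_{ii}^{\gamma_i}$. So for semistandard $T$, the transpose of multiplication by $\delta$ sends $[T^\vee]$ to $[T]$, where $T^\vee$ is obtained by inserting $\gamma_i$ entries $i$ in row $i$. Our isomorphism is thus the one considered in \cite{EMS}.
\end{remark}

\subsection{The missing hypothesis}
We show that (H1), (H2) and (H3) do not suffice, for any $p$. The same family shows that the exponent in (H4) cannot be lowered by one.

\begin{example}\label{counter}
Let $n=3$, let $q>1$ be a power of $p$, and put $a=pq+q-1$. Take
\[\la=(2a+p-q,\ a+p+q-1,\ a+1),\qquad\mu=(2a+p,\ a+p,\ a),\qquad\gamma=(pq,\ q).\]
The example in the Introduction is the case $p=q=2$. Here $g=2$, $c_1=e_1=q$ and $c_2=e_2=1$. We have $c_1\le a=\mu_1-\mu_2$, $c_2\le p=\mu_2-\mu_3$ and $\mu_1=\mu_2+\mu_3$. So (H1), (H2) and (H3) hold, whereas (H4) would require $pq$ to divide $q$.

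Since $\la_1-\mu_2+1=pq$ and $\la_2-\mu_3+1=p+q$, Theorem \ref{main2} below, whose proof does not depend on this section, gives $\Hom_G(\Delta(\la),\Delta(\mu))\ne0$.

The first two parts of $\mu+\gamma$ differ by $b=2pq-1$. By \eqref{defect}, a $(\mu+\gamma)$-product of weight $\la+\gamma$ has exactly one factor among $\mn3,\mn{1,3},\mn{2,3}$, and exactly $q$ factors among $\mn2,\mn3,\mn{2,3}$. With $w=\delta_2^{p+q-1}\delta_3^a$, there are three such products:
\begin{gather*}
f_1=\mn1^{b-q}\mn2^{q-1}\mn3\mn{1,2}w,\qquad f_2=\mn1^{b-q}\mn2^q\mn{1,3}w,\\
f_3=\mn1^{b-q+1}\mn2^{q-1}\mn{2,3}w.
\end{gather*}
The identity $\mn1\mn{2,3}-\mn2\mn{1,3}+\mn3\mn{1,2}=0$ gives $f_1=f_2-f_3$. By \eqref{action}, the space $N(\la+\gamma,\mu+\gamma)$ contains
\begin{align*}
F_1^{(1)}\bigl(\mn1^{b-q+1}\mn2^{q-1}\mn{1,3}w\bigr)&=(b-q+1)f_2+f_3=f_3,\\
F_1^{(q)}\bigl(\mn1^b\mn{1,3}w\bigr)&=\tbinom bq f_2+\tbinom b{q-1}f_3.
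\end{align*}
In $K$ we have $\binom bq=(-1)^q$, because $(1+z)^b\equiv(1+z)^{-1}$ modulo $z^{pq}$. So this space contains $f_1,f_2,f_3$, and $\Hom_G(\Delta(\la+\gamma),\Delta(\mu+\gamma))=0$ by Lemma \ref{hom}.
\end{example}

\begin{remark}
In \cite[Examples 4.7(4)(b)]{EMS}, the failure of stability for $p=2$, $\la=(5,4,1,1)$, $\mu=(8,2,1)$ and $\gamma=(4,2)$ is attributed to (H2). That example also violates (H4), since $c_1=3$. By Corollary \ref{corrected}, (H2) is unnecessary once (H4) is assumed.
\end{remark}

\section{Nonvanishing}

\subsection{Second main result}
Fix $\mu\in\La^+(n,r)$. For $\al\in\mathbb Z^n$ with sum $r$, let
\[\omega_\al=\sum_T[T]\in\Delta(\mu)_\al,\]
where $T$ runs over the tableaux of shape $\mu$ and weight $\al$ with weakly increasing rows and with $A_T$ upper triangular.

\begin{theorem}\label{main2}
Let $\la\in\La^+(n,r)$ satisfy $\la\unlhd\mu$ and $\la_s\ge\mu_{s+1}$ for all $s$. For $1\le s<n$ put $h_s=\min\{c_s,\la_{s+1}-\mu_{s+2}\}$. Then $\omega_\la\ne0$. There is a homomorphism $\Delta(\la)\to\Delta(\mu)$ sending $\pi(e^\la)$ to $\omega_\la$ if and only if
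\[p^{l_p(h_s)}\ \text{divides}\ \la_s-\mu_{s+1}+1\qquad\text{for }1\le s<n.\]
\end{theorem}

Let $\psi:D(\la)\to\Delta(\mu)$ be the homomorphism sending $e^\la$ to the sum of $[T]$ over all semistandard $T$ of shape $\mu$ and weight $\la$. The ``if'' part of the following corollary is \cite[Theorem 5.2]{EMS}.

\begin{corollary}\label{nonv}
Let $\la\in\La^+(n,r)$ satisfy $\la\unlhd\mu$ and $\la\in P(\mu)$, and let $m=\ell(\mu)$. Then $\psi$ induces a nonzero homomorphism $\Delta(\la)\to\Delta(\mu)$ if and only if
\begin{enumerate}
\item $p^{l_p(c_s)}$ divides $\la_s-\mu_{s+1}+1$ for $1\le s\le m-2$,
\item $p^{l_p(\min\{c_{m-1},\la_m\})}$ divides $\la_{m-1}-\mu_m+1$, if $m\ge2$, and
\item $p^{l_p(\la_{s+1})}$ divides $\la_s+1$ for $m\le s<n$.
\end{enumerate}
\end{corollary}
\begin{proof}
For $s<m$, condition \eqref{P} gives $\la_s=\mu_s-c_s+c_{s-1}\ge\mu_{s+1}+c_{s-1}$. Hence Theorem \ref{main2} applies, and $h_s=c_s$ for $s\le m-2$. Clearly $h_{m-1}=\min\{c_{m-1},\la_m\}$. For $s\ge m$ we have $c_s=\la_{s+1}+\dots+\la_n$, so $h_s=\la_{s+1}$.

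By Proposition \ref{standard}(3), it remains to check that $\psi(e^\la)=\omega_\la$. If $T$ is semistandard, then $A_T$ is upper triangular. Conversely, let $T$ occur in $\omega_\la$ and let $s<m$. The first $s$ rows of $T$ contain all entries that are at most $s$, so they contain exactly $c_s$ larger entries. Thus row $s$ begins with at least $\mu_s-c_s\ge\mu_{s+1}$ entries $s$. All entries of row $s+1$ exceed $s$, so $T$ is semistandard.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}
Let $u$ be the $n\times n$ matrix with ones on and above the diagonal and zeros below it. The monomial $\prod x_{ij}^{a_{ij}}$ takes the value $1$ at $u$ if $(a_{ij})$ is upper triangular, and $0$ otherwise. By Proposition \ref{standard}(1),
\begin{equation}\label{eval}
\omega_\al(f)=f(u)\qquad\text{for }f\in\nabla(\mu)_\al.
\end{equation}
In the first $k$ rows of $u$, the columns $k,\dots,n$ are all equal. So for $|I|=k$,
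\begin{equation}\label{minoru}
\mn I(u)=\begin{cases}1&\text{if }I=\{1,\dots,k-1,j\}\text{ with }j\ge k,\\0&\text{otherwise.}\end{cases}
\end{equation}
Suppose that $f$ is a $\mu$-product of weight $\al$ with $f(u)\ne0$. By \eqref{minoru}, each of the $\mu_{s+1}$ factors of size greater than $s$ contains the index $s$. Therefore
\begin{equation}\label{last}
\text{exactly }\al_s-\mu_{s+1}\text{ factors of }f\text{ have size at most }s\text{ and contain }s.
\end{equation}

\begin{lemma}\label{support}
We have $\omega_\al\ne0$ if and only if $\al\unlhd\mu$ and $\al_s\ge\mu_{s+1}$ for $1\le s\le n$.
\end{lemma}
\begin{proof}
The conditions are necessary by \eqref{eval}, \eqref{last} and Lemma \ref{count}. Suppose they hold. Form a weakly increasing list $(k_i)$ in which each $s$ occurs $\mu_s-\mu_{s+1}$ times, and a weakly increasing list $(j_i)$ in which each $s$ occurs $\al_s-\mu_{s+1}$ times. Both have length $\mu_1$. The first has $c_s(\al,\mu)\ge0$ more terms in $\{1,\dots,s\}$ than the second, for every $s$. Hence $k_i\le j_i$ for all $i$. Then $\prod_i\mn{1,\dots,k_i-1,j_i}$ is a $\mu$-product of weight $\al$ with value $1$ at $u$.
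\end{proof}

\begin{lemma}\label{scale}
Let $1\le s<n$ and $\al_s\ge\mu_{s+1}$. For every $f\in\nabla(\mu)_\al$ we have
\[f(uy_s(z))=(1+z)^{\al_s-\mu_{s+1}}f(u).\]
\end{lemma}
\begin{proof}
Consider a minor $\mn I$ of size $k$. If $k\le s$, then in the first $k$ rows the passage from $u$ to $uy_s(z)$ just multiplies column $s$ by $1+z$. So the value of $\mn I$ is multiplied by $1+z$ if $s\in I$, and is unchanged otherwise. If $k>s$, the value is unchanged, since the extra minor in \eqref{action} omits $s$ and so vanishes at $u$ by \eqref{minoru}. For a $\mu$-product $f$, both sides of the formula are therefore zero if $f(u)=0$, and they agree by \eqref{last} if $f(u)\ne0$. The general case follows by linearity.
\end{proof}

We can now prove the theorem. By Lemma \ref{support}, $\omega_\la\ne0$, and for $t\geq1$ we have $\omega_{\la(s,t)}\ne0$ if and only if $t\le h_s$. Taking the coefficient of $z^t$ in Lemma \ref{scale} with $\al=\la(s,t)$, and using \eqref{eval}, we obtain
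\[\omega_\la\bigl(F_s^{(t)}f\bigr)=\binom{\la_s-\mu_{s+1}+t}{t}\,\omega_{\la(s,t)}(f)\qquad\text{for }f\in\nabla(\mu)_{\la(s,t)}.\]
So $\omega_\la$ vanishes on $N(\la,\mu)$ if and only if these binomial coefficients are zero in $K$ for all $1\le s<n$ and $1\le t\le h_s$. Lemmas \ref{hom} and \ref{bin} complete the proof.\qed

\end{document}
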